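\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[sort&compress,numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{{\bf Liouville tori of a Wadati-Konno-Ichikawa type hierarchy and the blow-up threshold of its flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}

The generalized Wadati-Konno-Ichikawa (WKI) hierarchy with parameter $\alpha\neq0$ is integrated for all smooth real periodic data with $pq<-1$, together with its negative (short pulse type) and mixed flows. Explicit action variables are found, and with two Casimirs they determine the spectrum. Each level set is an open subset of a torus, in general of infinite dimension, on which all flows are linear. Then one inequality between the ends of the spectral gaps is shown to decide whether the level set is the whole torus. If it holds, all flows are global and almost periodic in time. If the opposite strict inequality holds, some combination of the flows blows up in finite time, and for generic data each single flow does.

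\vspace{0.5cm}

\noindent{\bf Keywords:} WKI integrable hierarchy; action variables; Liouville torus; blow-up; short pulse equation.

\vspace{0.5cm}

\noindent{\bf PACS numbers:} 02.30.Ik

\noindent{\bf MSC numbers:} 37K10; 37K15; 35B44; 35B15

\section{Introduction}

Matrix spectral problems produce many hierarchies of evolution equations, and the trace identity \cite{tu} supplies their Hamiltonians. Such a hierarchy is commonly called Liouville integrable once it has infinitely many commuting conserved functionals. The Liouville-Arnold theorem asks for more: the level sets should be tori, action variables should generate their rotations, and the flows should be linear on them. For periodic data this picture is known for the defocusing nonlinear Schr\"odinger (NLS) equation \cite{mv,gk}. Among equations that involve a solution-dependent change of the space variable, the closest model is the periodic theory of the Camassa-Holm equation \cite{cm}.

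WKI type systems include the classical WKI hierarchy \cite{wki} and, as a negative flow, the short pulse (SP) equation \cite{sw,fgz}. Xu \cite{xu} deformed the WKI spectral matrix to
\begin{equation*}
U=\begin{pmatrix}\lambda+\alpha p&\lambda p\\ \lambda q&-\lambda-\alpha p\end{pmatrix}.
\end{equation*}
In Ref.~\cite{swjh}, Shen, Wang, Jin and Hu put the resulting hierarchy in standard form, gave its Hamiltonian and recursion operators, and concluded that it is Liouville integrable in the formal sense above. They also derived negative and non-autonomous mixed flows for $\alpha=0$.

The analytic theory has so far concerned $\alpha=0$. There the hierarchy is related to the AKNS hierarchy by a gauge and hodograph transformation \cite{ish,ws}. On the line, small-data global solutions \cite{shi}, singular solitons \cite{ls} and soliton resolution \cite{lty,zf} are known. Finite-gap solutions were constructed in Ref.~\cite{lgg}, and their localized perturbations were recently studied in Ref.~\cite{lyz}. We know of no action variables for the WKI Hamiltonian operator on general periodic data, and of no existence theorem for $\alpha\ne0$.

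Here we prove a Liouville-Arnold theorem for the hierarchy of Refs.~\cite{xu,swjh}, for every $\alpha\neq0$ and all smooth periodic data with $pq<-1$. No smallness or finite-gap assumption is made. Normalize the signs so that $\alpha,p>0$, and let $(\lambda_n^-,\lambda_n^+)$ be the spectral gaps, with $\lambda_0^-<0<\lambda_0^+$. We show that a level set is a compact torus exactly when
\begin{equation}\label{crit}
\frac{\lambda_0^+}{|\lambda_0^-|}>\prod_{n>0}\frac{\lambda_n^+}{\lambda_n^-}\prod_{n<0}\frac{\lambda_n^-}{\lambda_n^+},
\end{equation}
and that for generic data the same inequality separates global existence from blow-up for each flow. The Birkhoff coordinates of the NLS equation are our main tool. They do not solve the problem by themselves, because the Poisson structures differ and the origin of the new space variable moves with the solution.

The paper is arranged as follows. Section 2 sets up the periodic hierarchy and adds the negative flows for $\alpha\ne0$. Section 3 constructs the actions and angles (Theorem \ref{t1}). Section 4 derives the criterion \eqref{crit} (Theorem \ref{t2}). Section 5 summarizes the results and lists what is left open.

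\section{A periodic WKI type integrable hierarchy}

We use the basis
\begin{equation*}
e_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad e_2=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad e_3=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\end{equation*}
of $sl(2,\R)$ and the form $\langle X,Y\rangle=\frac12\operatorname{tr}XY$. The spectral problem is
\begin{equation}\label{sp}
\phi_x=U\phi,\qquad U=\lambda S+\alpha pe_1,\qquad S=e_1+pe_2+qe_3 .
\end{equation}
We take $\alpha>0$ and work in the phase space
\begin{equation*}
\cP=\{u=(p,q)\in C^\infty(\R/\Z,\R^2):\ p>0,\ pq<-1\},\qquad \rho=\sqrt{-1-pq},
\end{equation*}
with the $C^\infty$ topology. The other signs reduce to this case by the symmetries $(p,q,\alpha)\mapsto-(p,q,\alpha)$ and $(x,\lambda,\alpha)\mapsto-(x,\lambda,\alpha)$.

To a periodic $sl(2,\R)$-valued function $Y(x)$ we attach the vector field
\begin{equation}\label{KY}
\sK[Y]=\begin{pmatrix}f_x\\ g_x+2\alpha(pg-qf)\end{pmatrix},\qquad f=Y_{12}-pY_{11},\quad g=Y_{21}-qY_{11}.
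\end{equation}
Let $\sum_{k\ge0}W_k\lambda^{-k}$ be the unique formal solution of $W_x=[U,W]$ with $W_0=S/\rho$ and square $-I$. It is $i$ times the series of Ref.~\cite{swjh}, taken with $\sqrt{pq+1}=i\rho$, and its coefficients are real and local. Up to this constant factor, the hierarchy (2.12) of Ref.~\cite{swjh} is
\begin{equation*}
u_t=K_m(u)=\sK[W_{m+1}],\qquad m\ge0 .
\end{equation*}
Its first member is the quasilinear Schr\"odinger type system
\begin{equation}\label{first}
p_t=\frac12\Big(\frac p\rho\Big)_{xx}-\alpha\Big(\frac{p^2}\rho\Big)_x,\qquad
q_t=-\frac12\Big(\frac q\rho\Big)_{xx}-\alpha\Big(\frac{pq-2}\rho\Big)_x .
\end{equation}

\begin{remark}
In the other region, $pq>-1$, the first flow is \eqref{first} with $\rho$ replaced by $\sqrt{1+pq}$, and it is forward-backward parabolic. For instance, if $p=0$ at $t=0$, parabolic uniqueness gives $p\equiv0$ for $t>0$, and then $q_t=-\frac12q_{xx}$. So there is no smooth solution unless $q(\cdot,0)$ is analytic. This is why we work in $pq<-1$.
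\end{remark}

Next, let $M(x,\lambda)$ be the transfer matrix of \eqref{sp} from $x$ to $x+1$, and $\Delta=\frac12\operatorname{tr}M$. Where $\Delta\notin[-1,1]$, put
\begin{equation*}
W=\frac{M-\Delta I}{\sqrt{\Delta^2-1}},\qquad\text{with the root chosen so that}\quad \big|\Delta+\sqrt{\Delta^2-1}\big|>1 .
\end{equation*}
Then $W$ is periodic, $W_x=[U,W]$ and $W^2=I$. For real $\lambda$ put $\kappa=\operatorname{arccosh}|\Delta|$ if $|\Delta|>1$, and $\kappa=0$ otherwise. Where $\kappa>0$, variation of constants gives
\begin{equation}\label{var}
\delta\kappa=\int_0^1\langle W,\delta U\rangle\,dx .
\end{equation}
Writing $W=ae_1+be_2+ce_3$, we get $\nabla\kappa=(\alpha a+\frac\lambda2c,\ \frac\lambda2b)$. With $f,g$ defined by \eqref{KY} for $Y=W$, the equation $W_x=[U,W]$ reads
\begin{equation}\label{st}
a_x=\lambda(pc-qb),\qquad b_x-2\alpha pb=2\lambda f,\qquad c_x+2\alpha pc=-2\lambda g .
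\end{equation}
In particular $(\alpha a+\frac\lambda2c)_x=-\lambda(\alpha qb+\lambda g)$. Substituting these relations, we find
\begin{equation}\label{ham}
J\nabla\kappa=\frac{\lambda^2}2\,\sK[W],\qquad
J=\begin{pmatrix}0&\frac12\partial^2-\alpha\partial p\\ -\frac12\partial^2-\alpha p\partial&-\alpha q\partial-\alpha\partial q\end{pmatrix},
\end{equation}
where $J$ is the Hamiltonian operator of Ref.~\cite{swjh}.

Since $M(x,0)=\exp(\kappa_0e_1)$ with $\kappa_0=\alpha\int_0^1p\,dx>0$, both $W$ and $\kappa$ are analytic at $\lambda=0$:
\begin{equation*}
W=\sum_{k\ge0}W^{(k)}\lambda^k,\qquad \kappa=\sum_{k\geq0}\kappa_k\lambda^k .
\end{equation*}
Here $W^{(0)}=e_1$, and $\kappa_1=\int_0^1\langle e_1,S\rangle dx=1$. From \eqref{st} and $W^2=I$ we get $W^{(1)}=\alpha^{-1}e_2+ve_3$, where $v$ is the unique periodic solution of $v_x+2\alpha pv=2q$. Hence $\sK[W^{(1)}]=0$, and \eqref{ham} shows that $\kappa_0$ and $\kappa_3$ are Casimirs of $J$. The higher coefficients give the negative flows
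\begin{equation*}
K_{-m}=\sK[W^{(m+1)}]=2J\nabla\kappa_{m+3},\qquad m\ge1 .
\end{equation*}
They are defined on all of $\cP$, with no zero-mean constraint. The first one is the SP type system
\begin{equation}\label{neg}
\begin{gathered}
p_t=\Big(w+\frac{pv}{2\alpha}\Big)_x,\qquad q_t=\Big(\frac{qv}{2\alpha}-\alpha vw\Big)_x,\\
v_x+2\alpha pv=2q,\qquad w_x-2\alpha pw=\frac2\alpha ,
\end{gathered}
\end{equation}
with $v,w$ periodic. We shall solve the general mixed equation
\begin{equation}\label{mix}
u_t=\sum_{m\in\Z}\gamma_m(t)K_m(u),
\end{equation}
where the sum is finite and the $\gamma_m$ are smooth real functions on $\R$. A solution is always a smooth curve in $\cP$.

\section{The action-angle construction}

The construction has five steps.

\noindent{\it Step 1:} Transform \eqref{sp} into a self-adjoint Dirac problem.

\noindent{\it Step 2:} Lift the flows to the Dirac side, where the origin of $x$ is an extra unknown $y$.

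\noindent{\it Step 3:} Find Hamiltonians whose lifted flows are periodic, including the component $y$.

\noindent{\it Step 4:} Integrate the equation for $y$, for all flows at once, and obtain the angles.

\noindent{\it Step 5:} Recover the spectrum from the actions.

Firstly, we collect the known facts that we need on the Dirac problem
\begin{equation*}
\psi_s=\cU\psi,\qquad \cU=zj+B(s),\qquad j=e_2-e_3,\qquad B=b_1e_1+b_2(e_2+e_3),
\end{equation*}
with $b_1,b_2$ real, smooth and 1-periodic. This is the defocusing Zakharov-Shabat problem with potential $b_2-ib_1$. We define $M(s,z)$, $\Delta$, $W$ and $\kappa$ as in Section 2. In the NLS bracket, a functional with differential $\int_0^1\langle Z,\delta B\rangle ds$ has the Hamiltonian vector field $\frac14[j,Z]$.

\smallskip
\noindent(D1) \cite{gk,kor} The zeros of $\Delta^2-1$ are real, $z_n^-\le z_n^+<z_{n+1}^-$, and $z_n^\pm-n\pi\in\ell^2$. In the gap $G_n=(z_n^-,z_n^+)$ we have $(-1)^n\Delta>1$, and real Floquet solutions turn clockwise through $n\pi$ in one period. We call $G_n$ open if it is nonempty and write $\bar G_n=[z_n^-,z_n^+]$. If $z_n^-=z_n^+$, then $M=\pm I$ at that point. We have $M=e^{zj}+o(e^{|\im z|})$, and
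\begin{equation}\label{prod}
\begin{aligned}
M_{12}(0,z)&=(z-\mu_0)\prod_{n\ne0}\frac{\mu_n-z}{n\pi},\qquad \mu_n\in\bar G_n,\\
\Delta^2-1&=(z-z_0^-)(z_0^+-z)\prod_{n\ne0}\frac{(z_n^--z)(z_n^+-z)}{n^2\pi^2}.
\end{aligned}
\end{equation}
The quasimomentum $k$, with $\cos k=\Delta$ and $k=z+o(1)$, is holomorphic in the upper half-plane and continuous on its closure. On $\R$ we have $\im k=\kappa$, and $\re k$ is nondecreasing and equals $n\pi$ on $\bar G_n$.

\smallskip
\noindent(D2) \cite{gg,gk} On the set $\Iso(B)$ of potentials with the same $\Delta$ as $B$, the sequence $(\mu_n)$ takes every value in $\prod_n\bar G_n$. If each $\mu_n$ is an endpoint of $\bar G_n$, the potential is unique.

\smallskip
\noindent(D3) \cite{gk} There is a canonical real analytic diffeomorphism $B\mapsto(\xi_n)_{n\in\Z}$ of $L^2$ onto $\ell^2$. For each integer $N\ge1$ it restricts to one of $H^N$ onto $\{(n^N\xi_n)\in\ell^2\}$. We have $|\xi_n|^2=A_n=\frac2\pi\int_{G_n}\kappa\,dz$, and $\Iso(B)$ is the torus on which all $|\xi_n|$ are fixed. The flow of $A_n$ multiplies $\xi_n$ by $e^{-it}$ and fixes the other coordinates. The flow of $\sum A_n$ is the rotation $B\mapsto e^{tj/2}Be^{-tj/2}$.

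\smallskip
\noindent(D4) \cite{ft,cg} As $z\to i\infty$, $W\sim i\sum_{k\ge0}Z_kz^{-k}$ uniformly in $s$, with $Z_0=j$, $Z_1=B$ and $[j,Z_2]=B_s$. The $[j,Z_k]$ are the vector fields of the NLS hierarchy, and their Hamiltonians are spectral invariants. The field $[j,Z_3]$ is a nonzero multiple of the NLS equation. Its frequencies are real analytic on $H^1$ and equal $(2\pi n)^2+4\sum_kA_k-2A_n+O(\|A\|_{\ell^1}^2)$ near $B=0$ \cite{gk,kor}. Hence no nontrivial finite linear combination of them vanishes identically.

\medskip
\noindent{\it Step 1.} Let $\zeta\in G_0$, and put
\begin{equation*}
E(s)=W(s,\zeta),\qquad \beta(s)=\langle j,E(s)\rangle .
\end{equation*}
Suppose that $\beta>0$ everywhere. For $y\in\R$ define
\begin{equation}\label{hod}
L^{-1}=\int_0^1\beta\,ds=\kappa'(\zeta),\qquad x=y+L\int_0^s\beta,\qquad z=\zeta+L\lambda .
\end{equation}
This is a component of Sym's formula \cite{sym}, as in the case $\alpha=0$ \cite{ish,ws}. The Floquet multipliers at $\zeta$ are positive, so there is a periodic $T(s)\in SL(2,\R)$ with $T^{-1}ET=e_1$. Since $E_s=[\cU(\zeta),E]$, the vector $\phi=T^{-1}\psi$ satisfies
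\begin{equation*}
\phi_x=(\lambda\tilde S+he_1)\phi,\qquad \tilde S=\beta^{-1}T^{-1}jT=e_1+\tilde pe_2+\tilde qe_3 .
\end{equation*}
Here $\tilde p>0$, $\det\tilde S=\beta^{-2}$ and $\int_0^1h\,dx=\kappa(\zeta)>0$. Replacing $T$ by $T\operatorname{diag}(r^{1/2},r^{-1/2})$ changes $(\tilde p,h)$ to $(\tilde p/r,\ h-r_x/(2r))$. So we reach the form \eqref{sp} exactly when $r_x=2hr-2\alpha\tilde p$. This equation has the unique periodic solution
\begin{equation*}
r(x)=2\alpha\int_x^\infty\exp\Big(-2\int_x^{x'}h\Big)\tilde p(x')\,dx'>0 .
\end{equation*}
This fixes $T$ up to sign and defines a map
\begin{equation}\label{Phi}
u=\Phi(B,\zeta,y)\in\cP,\qquad \rho(x)=1/\beta(s).
\end{equation}

The map $\Phi$ is onto. Given $u\in\cP$, put $L=\int_0^1\rho\,dx$ and $s=L^{-1}\int_0^x\rho$. Let $T_0\in SL(2,\R)$ be the upper triangular matrix with positive diagonal such that $T_0ST_0^{-1}=\rho j$. In the variable $s$, the vector $T_0\phi$ solves a system with matrix $(L\lambda+\vartheta(s))j+B_0(s)$, where $B_0$ is symmetric and traceless. Put $\zeta=\int_0^1\vartheta\,ds$ and $\psi=\exp(-j\int_0^s(\vartheta-\zeta))T_0\phi$. This gives a Dirac problem with $z=\zeta+L\lambda$. At $\lambda=0$ the growing solution $\phi=(e^{\alpha\int p},0)^{\rm T}$ gives a $\psi$ that does not wind, so $\zeta\in G_0$. We have thus defined a smooth map $\iota(u)=(B,\zeta)$ with $\Phi(\iota(u),0)=u$.

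The map $\Phi$ is invariant under rotations of $B$ and under the shifts
\begin{equation*}
(B,y)\mapsto\Big(B(\cdot+\sigma),\ y+L\int_0^\sigma\beta\Big),\qquad\sigma\in\R .
\end{equation*}
Its fibres are exactly the orbits of these two symmetries. Indeed, let two triples give the same $u$. They have the same $L$, and after a shift they have the same $y$ and hence the same $s$. Then $T'T^{-1}$ commutes with $j$, so it equals $e^{\vartheta(s)j}$, and $\vartheta_s=\zeta'-\zeta$. The columns of $T$ and $T'$ do not wind, so $\vartheta$ is constant.

The discriminant of $u$ is $\Delta(\zeta+L\lambda)$. Its gaps are therefore the intervals $\Gamma_n=(\lambda_n^-,\lambda_n^+)$ with $\lambda_n^\pm=(z_n^\pm-\zeta)/L$, and $0\in\Gamma_0$. Conversely, the discriminant of $u$ determines its quasimomentum, normalized by $\re k=0$ on $\Gamma_0$, and $k=L\lambda+\zeta+o(1)$ determines $L$ and $\zeta$. So the set $\Iso(u)$ of points of $\cP$ with the same discriminant as $u$ is
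\begin{equation*}
\Iso(u)=\{\Phi(B',\zeta,y):\ B'\in\Iso(B),\ \beta>0,\ y\in\R\}.
\end{equation*}
From now on we fix $\zeta$, $L$ and the torus $\Iso(B)$.

\medskip
\noindent{\it Step 2.} Consider an equation $B_t=X$ with a Lax matrix $V(s,z)$, that is,
\begin{equation}\label{zc}
X=V_s-[\cU,V],
\end{equation}
where $V$ is periodic in $s$, analytic near $z=\zeta$ and real for real $z$. Then $\Delta$ is conserved and $W_t=[V,W]$. Write $\dot V=\partial_zV|_{z=\zeta}$. The $z$-derivative of \eqref{zc} is $\dot V_s=[j,V]+[\cU,\dot V]$ at $z=\zeta$, which gives
\begin{equation*}
\partial_s\langle E,\dot V\rangle=\langle E,[j,V]\rangle=\beta_t .
\end{equation*}
We define the \emph{lifted flow} by adding the equation
\begin{equation}\label{yt}
y_t=L\langle E,\dot V\rangle\big|_{s=0}.
\end{equation}
Then $x_t=L\langle E,\dot V\rangle$ for all $s$. Lifted flows make sense whether or not $\beta>0$.

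Suppose $\beta>0$ and put $Y=LT^{-1}\dot VT$, so that $x_t=Y_{11}$. In the variables $(x,t)$, the time matrix for $\phi$ is $T^{-1}VT-T^{-1}T_t-x_tU$. It commutes with $e_1$ at $\lambda=0$, because $E_t=[V(\zeta),E]$. So it equals $he_1+\lambda(fe_2+ge_3)+O(\lambda^2)$, with $f,g$ as in \eqref{KY} and a new periodic function $h$. The orders $\lambda^0$ and $\lambda^1$ of the zero curvature equation are
\begin{equation*}
\alpha p_t=h_x,\qquad p_t=f_x-2\alpha pf+2ph,\qquad q_t=g_x+2\alpha pg-2qh .
\end{equation*}
Thus $(h-\alpha f)_x=2\alpha p(h-\alpha f)$, and periodicity forces $h=\alpha f$. Therefore $u=\Phi(B,\zeta,y)$ satisfies
\begin{equation}\label{proj}
u_t=\sK[LT^{-1}\dot VT].
\end{equation}

Rotations and shifts are the lifted flows of $V=j/2$ and $V=\cU$. To obtain the hierarchy, expand in $\lambda=(z-\zeta)/L$:
\begin{equation*}
\sum_{k\geq0} Z_kz^{-k}=\sum_{k\geq0}\cW_k\lambda^{-k},\qquad W(s,z)=\sum_{k\geq0}\cW^{(k)}\lambda^k .
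\end{equation*}
We have $T^{-1}\cW^{(k)}T=W^{(k)}$, and $T^{-1}\cW_kT=W_k$ by the uniqueness of the formal solution. The equation $W_s=[\cU,W]$ shows that \eqref{zc} holds for
\begin{equation}\label{Vm}
\begin{aligned}
V_m&=\sum_{k=0}^{m+2}\cW_k\lambda^{m+2-k},& X_m&=L[j,\cW_{m+3}],&&m\ge0,\\
V_{-m}&=\sum_{k\ge0}\cW^{(m+k)}\lambda^k,& X_{-m}&=L[j,\cW^{(m-1)}],&&m\ge1 .
\end{aligned}
\end{equation}
By \eqref{proj}, the lifted flow of $V_m$ projects to $K_m$ for every $m\in\Z$. By \eqref{var} and (D4), each $X_m$ is the NLS Hamiltonian vector field of a spectral invariant. All these lifted flows commute with rotations and shifts.

\medskip
\noindent{\it Step 3.} Let $\cN$ be the set of $n\ne0$ for which $G_n$ is open. The field $[j,W(z')]$ has the Lax matrix $W(z')/(z'-z)$. So for $n\in\cN$ the vector field of $A_n$ and its Lax matrix are
\begin{equation}\label{Vn}
\widehat X_n=\frac1{2\pi}\int_{G_n}[j,W(z')]\,dz',\qquad \widehat V_n=\frac1{2\pi}\int_{G_n}\frac{W(z')}{z'-z}\,dz' .
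\end{equation}
In \eqref{proj} this gives $Y=\frac1{2\pi}\int_{\Gamma_n}W\lambda^{-2}d\lambda$. By \eqref{ham}, the projected flow is $u_t=J\nabla I_n$, where
\begin{equation}\label{act}
I_n(u)=\frac1\pi\int_{\Gamma_n}\frac{\kappa(\lambda)}{\lambda^4}\,d\lambda,\qquad n\neq0 .
\end{equation}
This is a weighted form of the Flaschka-McLaughlin action \cite{fm}. Denote the right side of \eqref{yt} for $\widehat V_n$ by
\begin{equation*}
\eta_n=\frac L{2\pi}\int_{G_n}\frac{\langle E,W(z')\rangle|_{s=0}}{(z'-\zeta)^2}\,dz' .
\end{equation*}

We claim that the lifted flow of $\widehat V_n$ has period $2\pi$. For $B$ this is (D3). For $y$, work at $s=0$ and let $\Psi_t=\widehat V_n\Psi$, $\Psi|_{t=0}=I$, for $z\notin\bar G_n$. Then $W=\Psi\,W|_{t=0}\,\Psi^{-1}$ and $(\Psi^{-1}\Psi_z)_t=\Psi^{-1}(\partial_z\widehat V_n)\Psi$, so
\begin{equation}\label{dy}
y(t)-y(0)=L\big\langle E|_{t=0},\Psi^{-1}\Psi_z\big\rangle\big|_{z=\zeta}.
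\end{equation}
Continue $W$ from the upper half-plane to a small neighbourhood of $\bar G_n$ slit along $\bar G_n$, and call the result $\widetilde W$. Its values on the upper and lower sides of the slit are $W$ and $-W$, and its singularities at the ends have order at most $1/2$. By Cauchy's formula, $\widehat V_n-\frac i2\widetilde W$ is holomorphic in the whole neighbourhood. The matrix $\Psi\exp(-\frac{it}2\widetilde W|_{t=0})$ solves the linear equation with this coefficient and initial value $I$, so it is holomorphic there too. At $t=2\pi$ the exponential equals $-I$, because $\widetilde W^2=I$. Hence $\Psi|_{t=2\pi}$ is entire. It tends to $I$ at infinity, so it equals $I$, and \eqref{dy} gives $y(2\pi)=y(0)$.

These lifted flows also commute. Along $B_t=[j,W(z_1)]$ we have $W(z)_t=[W(z_1),W(z)]/(z_1-z)$, and therefore
\begin{equation*}
\partial_t\frac{\langle E,W(z_2)\rangle}{(z_2-\zeta)^2}=\frac{\langle E,[W(z_1),W(z_2)]\rangle}{(z_1-\zeta)(z_2-\zeta)(z_1-z_2)} .
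\end{equation*}
The right side is symmetric in $z_1,z_2$. Integrating over two different gaps, we get $\widehat X_l\eta_n=\widehat X_n\eta_l$.

\medskip
\noindent{\it Step 4.} Let $\T^\cN=(\R/2\pi\Z)^\cN$, with the product topology. For $\theta\in\T^\cN$ let $B_\theta\in\Iso(B)$ have the coordinates $\xi_0=\sqrt{A_0}$ and $\xi_n=\sqrt{A_n}e^{-i\theta_n}$. Every point of $\Iso(B)$ is a rotation of exactly one $B_\theta$. By (D3), $\sqrt{A_n}$ decays faster than any power of $n$, the map $\theta\mapsto B_\theta$ is continuous into $C^\infty$, and $\widehat X_n=\partial B_\theta/\partial\theta_n$ has $L^2$ norm at most $C\sqrt{A_n}$.

Next we express $y_t$ through $X$ alone. Near $z=\zeta$, the operator $\partial_s-\operatorname{ad}\cU$ on periodic functions has index zero. Its kernel is spanned by $W$, and its range is orthogonal to $W$. Also $\int_0^1\langle j,W\rangle ds=\kappa'(z)\neq0$. Hence for each $X\in L^2$ the problem
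\begin{equation*}
V^0_s-[\cU,V^0]+\varepsilon j=X,\qquad\int_0^1\langle j,V^0\rangle\,ds=0
\end{equation*}
has a unique solution $(V^0,\varepsilon)\in H^1\times\mathbb C$. The solution operator is analytic in $z$ and continuous in $B$. So the linear functional $\Lambda_B(X)=L\langle E,\dot V^0\rangle|_{s=0}$ is bounded on $L^2$, uniformly on the compact set $\Iso(B)$.

If $V$ satisfies \eqref{zc}, then $\varepsilon=0$ and $V=V^0+F(z)W$ with $F=\int_0^1\langle j,V\rangle ds/\kappa'$. For each of the Lax matrices $j/2$, $\cU$, $V_m$ and $\widehat V_n$, the function $F$ is the same at all points of $\Iso(B)$, because $\int_0^1\langle j,W\rangle ds=\Delta'/\sqrt{\Delta^2-1}$ is a spectral invariant. Since $\langle E,E\rangle=1$ and $\langle E,\dot W\rangle=0$, we obtain for these flows
\begin{equation}\label{ylin}
y_t=\Lambda_B(X)+LF'(\zeta)=\Lambda_B(X)+\text{const}.
\end{equation}
In particular $\eta_n=\Lambda_B(\widehat X_n)+\text{const}$. By Step 3, $\eta_n$ has mean zero in $\theta_n$. Thus both terms are $O(\sqrt{A_n})$, and $|\eta_n|\le C\sqrt{A_n}$.

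List $\cN$ as $n_1,n_2,\dots$, and consider the subtorus on which all angles except the first $r$ vanish. By Step 3, the form $\sum_{i\le r}\eta_{n_i}d\theta_{n_i}$ on it is closed and has zero periods. Let $\chi_r$ be its primitive vanishing at $0$, regarded as a function on $\T^\cN$. Then $|\chi_{r+1}-\chi_r|\le2\pi C\sqrt{A_{n_{r+1}}}$, so $\chi_r$ converges uniformly to a continuous function $\chi$. By dominated convergence,
\begin{equation}\label{chi}
\frac d{dt}\chi(\theta+t\omega)=\sum_n\omega_n\eta_n(\theta+t\omega)\qquad\text{whenever}\quad\sum_n|\omega_n|\sqrt{A_n}<\infty .
\end{equation}

Now let $X$ be one of $X_m$, $\widehat X_n$ or $B_s$. Its Hamiltonian is a spectral invariant, so by (D3) it rotates each $\xi_n$ with a frequency that is constant on $\Iso(B)$. We subtract a constant multiple of the rotation so that $\xi_0$ is fixed. This changes neither $\dot V$ nor the projected flow. The flow is then $\theta\mapsto\theta+t\omega$. The sequence $\omega_n\sqrt{A_n}$ decays faster than any power of $n$, because $X$ is smooth in $s$. So $B_{\theta+t\omega}$ is a global solution, and the equation shows that it is smooth in $(s,t)$. By \eqref{ylin} and \eqref{chi},
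\begin{equation*}
(y-\chi)_t=\tau
\end{equation*}
for a constant $\tau$. For $\widehat X_n$ we have $\tau=0$. For the shift, denote $\omega$ by $\nu$. The shift by $\sigma=1$ fixes $B$ and adds $1$ to $y$, so in this case $\tau=1$.

It follows that each fibre of $\Phi$ over $\Iso(u)$ contains exactly one point $(B_\theta,\zeta,y)$ with $y=\chi(\theta)$. Define
\begin{equation}\label{param}
u_\theta=\Phi(B_\theta,\zeta,\chi(\theta)),\qquad \theta\in\cO=\{\theta\in\T^\cN:\ \min_s\beta>0\text{ for }B_\theta\}.
\end{equation}
The set $\cO$ is open and invariant under $\theta\mapsto\theta+t\nu$, and \eqref{param} is a continuous bijection of $\cO$ onto $\Iso(u)$. Its inverse is continuous: if the potential of $\iota(u')$ is a rotation of $B_{\theta'}$, then $u'=u_\theta$ with $\theta=\theta'+\chi(\theta')\nu$. A lifted flow takes $(B_\theta,\chi(\theta))$ to $(B_{\theta+t\omega},\chi(\theta+t\omega)+\tau t)$. Shifting by $-\tau t$, we see that it projects to
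\begin{equation}\label{lin}
t\mapsto u_{\theta+t\Omega},\qquad\Omega=\omega-\tau\nu .
\end{equation}
We write $\Omega^m$ for the vector $\Omega$ of $X_m$. The same argument applies to $\sum\gamma_m(t)V_m$ and gives a solution of \eqref{mix}, with $t\Omega$ replaced by $\sum\Omega^m\int_0^t\gamma_m$.

This solution is unique. Let $\tilde u(t)$ be any solution of \eqref{mix}. The velocity of the curve $(\iota(\tilde u(t)),0)$ depends only on $\tilde u$ and $\tilde u_t$, so it can be computed on the constructed solution through the same point. By the description of the fibres, $\zeta$ is constant, and the velocity is the lifted vector field plus multiples of the generators of shifts and rotations. The multiples are smooth in $t$, since $\beta(0)\ne0$ and $[j,B]\ne0$. A time-dependent shift and rotation therefore turn the curve into a solution of the lifted equations. These determine $B(t)$ by (D3), and then $y(t)$ by \eqref{yt}.

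\medskip
\noindent{\it Step 5.} Regard $k$ as a function of $\lambda$. On $\Gamma_0$ we have $k=i\kappa$, so $k^2$ continues to the lower half-plane by reflection. It is $O(\lambda^2)$ at infinity. On the real axis, $\im k^2$ equals $2\pi n\kappa$ on $\Gamma_n$ and vanishes elsewhere. By Cauchy's formula, the coefficient of $\lambda^3$ in $k^2$ is $\frac1\pi\int_\R\lambda^{-4}\im k^2\,d\lambda$. Using $\kappa_1=1$, we get the trace formula
\begin{equation}\label{trace}
\kappa_2+\kappa_0\kappa_3=-\pi\sum_{n\ne0}nI_n .
\end{equation}

Suppose that $u,\tilde u\in\cP$ have the same $\kappa_0$, $\kappa_3$ and $I_n$ for all $n\neq0$. By \eqref{trace} they have the same $\kappa_2$, so $k-\tilde k=O(\lambda^4)$ at $0$. Put
\begin{equation*}
H(\lambda)=\int_0^\lambda\frac{k(t)-\tilde k(t)}{t^4}\,dt,\qquad D=\re H|_\R .
\end{equation*}
The function $H$ is holomorphic in the upper half-plane and $C^1$ on its closure, and $H'=O(|\lambda|^{-3})$ at infinity. Also $D=0$ near $0$. Green's formula gives
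\begin{equation}\label{green}
\iint_{\im\lambda>0}|H'|^2=\int_\R D\,\im H'\,d\lambda=\sum_{n\in\Z}\Big(\int_{\Gamma_n}D\frac{\kappa}{\lambda^4}\,d\lambda-\int_{\tilde\Gamma_n}D\frac{\tilde\kappa}{\lambda^4}\,d\lambda\Big).
\end{equation}
Let $\lambda\in\Gamma_n$ and $\tilde\lambda\in\tilde\Gamma_n$. If $\lambda<\tilde\lambda$, then $\re k\ge n\pi\ge\re\tilde k$ between them, so $D'\ge0$ there. If $\lambda>\tilde\lambda$, then $D'\le0$ between them. In both cases $D(\lambda)\le D(\tilde\lambda)$. This is the monotonicity argument of one-dimensional optimal transport \cite{vil}.

For $n\ne0$ the two measures in the $n$th term of \eqref{green} have the same mass $\pi I_n$, so this term is nonpositive. For $n=0$ both gaps contain $0$, so $D\le0$ on $\Gamma_0$ and $D\ge0$ on $\tilde\Gamma_0$, and this term is nonpositive too. Hence $H'=0$, $k=\tilde k$ and $\Delta=\tilde\Delta$.

Therefore, we have proved the following Liouville-Arnold theorem.

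\begin{theorem}\label{t1}
Let $\alpha>0$ and $u\in\cP$, and let $\cN$ be the set of $n\neq0$ for which the gap $\Gamma_n$ is open.

\noindent{\rm(i)} The common level set through $u$ of the Casimirs $\kappa_0,\kappa_3$ and the actions \eqref{act} is the isospectral set $\Iso(u)$.

\noindent{\rm(ii)} There is a homeomorphism $\theta\mapsto u_\theta$ of an open set $\cO\subset\T^\cN$ onto $\Iso(u)$ under which $J\nabla I_n=\partial/\partial\theta_n$ for all $n\in\cN$.

\noindent{\rm(iii)} There are constant vectors $\Omega^m\in\R^\cN$, $m\in\Z$, such that the unique maximal solution of \eqref{mix} with initial value $u_\theta$ is
\begin{equation*}
u_{\theta(t)},\qquad\theta(t)=\theta+\sum_m\Omega^m\int_0^t\gamma_m .
\end{equation*}
It exists exactly as long as $\theta(t)$ stays in $\cO$. At a finite end of its interval of existence, $\max_x\rho\to\infty$.
\end{theorem}

The last assertion follows from $\rho=1/\beta$, since $\min_s\beta\to0$ at the boundary of $\cO$.

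\section{Global solutions and blow-up of WKI and SP type systems}

In this section we decide when $\cO$ is the whole torus. Introduce the spectral invariants
\begin{equation*}
d=\frac12\log\frac{\lambda_0^+}{|\lambda_0^-|},\qquad\Sigma=\frac12\sum_{n\ne0}\Big|\log\frac{\lambda_n^+}{\lambda_n^-}\Big| .
\end{equation*}
The series converges by (D1), and \eqref{crit} is the inequality $d>\Sigma$. Neither quantity depends on $L$, so both are defined for all $B$ and $\zeta\in G_0$.

Firstly, we find the exact range of $\beta$. Write $\beta=\sinh\delta$. Since $E^2=I$, we have $E=-j\sinh\delta+N\cosh\delta$, where $N$ is symmetric and traceless with $N^2=I$. As $B$ is rotated, $N_{12}$ covers $[-1,1]$, so $E_{12}$ covers $[-e^{\delta},e^{-\delta}]$. On the other hand, \eqref{prod} gives
\begin{equation}\label{E12}
E_{12}(0)=\frac{\zeta-\mu_0}{\sqrt{(\zeta-z_0^-)(z_0^+-\zeta)}}\prod_{n\ne0}\frac{|\mu_n-\zeta|}{\sqrt{(z_n^--\zeta)(z_n^+-\zeta)}} .
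\end{equation}
As in the trace formula bounds for reflectionless potentials \cite{cr}, the extreme values occur when the $\mu_n$ are at gap ends. The product is largest when every $\mu_n$, $n\ne0$, is at the end farther from $\zeta$, and then it equals $e^\Sigma$. By (D2), the maximum of \eqref{E12} on $\Iso(B)$ is $e^{-d+\Sigma}$, attained at exactly one potential, and the minimum is $-e^{d+\Sigma}$. The set $\Iso(B)$ is invariant under rotations and shifts. Hence, over all $s$ and all potentials in $\Iso(B)$,
\begin{equation}\label{range}
\min\beta=\sinh(d-\Sigma),\qquad\max\beta=\sinh(d+\Sigma).
\end{equation}
Thus $\cO=\T^\cN$ if and only if $d>\Sigma$. By \eqref{range} and (D3), $d-\Sigma$ is continuous in $(B,\zeta)$.

Next, we show that the positive flows and $\nu$ generate a dense subgroup of $\T^\cN$. Otherwise there is a nonzero, finitely supported integer vector $l$ with $l\cdot\nu=0$ and $l\cdot\Omega^m=0$ for all $m\ge0$. Put $l_0=-\sum_{n\in\cN}l_n$, and let $\ell$ be the differential of $-\sum_{n\in\Z}l_n\arg\xi_n$ at $B$. It is a bounded functional on $L^2$ and vanishes on $[j,B]$. By \eqref{lin} it also vanishes on $B_s$ and on all $X_m$, $m\geq0$. Re-expanding the series in \eqref{Vm} gives
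\begin{equation}\label{Xm}
L^{m+2}X_m=\sum_{i=0}^{m+2}\binom{m+2}i(-\zeta)^{m+2-i}[j,Z_{i+1}].
\end{equation}
So $\ell([j,Z_k])=0$ for every $k$. Consider the function
\begin{equation}\label{Rz}
R(z)=\ell([j,W(\cdot,z)])=\frac{P(z)}{\sqrt{\Delta^2-1}},\qquad P(z)=\ell([j,M(\cdot,z)]).
\end{equation}
By (D4), $R$ decays faster than any power of $z$ as $z\to i\infty$. The function $P$ is entire, real on $\R$, and $O(e^{|\im z|})$. By \eqref{Vn} and (D3),
\begin{equation}\label{per}
\frac1{2\pi}\int_{G_n}R\,dz=l_n\qquad\text{for every open gap.}
\end{equation}

If $l_n=0$, then $P$ has a zero $\sigma_n\in\bar G_n$. For an open gap this follows from \eqref{per}, and for a collapsed gap from $M=\pm I$. For the finitely many other $n$, choose any $\sigma_n\in\bar G_n$. By (D2), some isospectral potential has $\mu_n=\sigma_n$ for all $n$. Let $Q(z)=\sin z+o(e^{|\im z|})$ be its entry $M_{12}(0,z)$. Then
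\begin{equation*}
\frac{P(z)}{Q(z)}\prod_{l_n\ne0}(z-\sigma_n)
\end{equation*}
is entire and polynomially bounded on the large circles $|z|=(r+\frac12)\pi$, $r\in\mathbb N$. So it is a polynomial. It tends to $0$ as $z\to i\infty$, so $P=0$. Now \eqref{per} gives $l=0$, a contradiction.

The function $\min_s\beta$ on $\T^\cN$ is continuous and invariant along $\nu$. If $d<\Sigma$, it is negative on a nonempty open set. By density, it is then negative at some point $\theta+\sum_{m\ge0}\gamma_m\Omega^m$ with finitely many constants $\gamma_m$. The corresponding solution of \eqref{mix} blows up before $t=1$. If $d=\Sigma$, the same argument shows that $\rho$ has no common bound on these solutions.

Now we consider a single flow $K_m$, $m\in\Z$. Fix a nonzero, finitely supported integer vector $(l_n)_{n\in\Z}$. On the open set of pairs $(B,\zeta)$ for which the gaps with $l_n\neq0$ are open, define $\ell$ as above. We claim that the continuous function $\ell(X_m)$ vanishes on no open set.

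For $m\ge0$, \eqref{Xm} shows that $L^{m+2}\ell(X_m)$ is a polynomial in $\zeta$. Its coefficient of $\zeta^m$ is a nonzero multiple of $\ell([j,Z_3])$, which is a nontrivial combination of NLS frequencies. By (D4) and analyticity, it vanishes on no open set of smooth potentials. For $m<0$, \eqref{Vm} shows that $\ell(X_m)$ is a nonzero multiple of the derivative of order $|m|-1$ of \eqref{Rz} at $\zeta$. The function $R$ is analytic off the spectrum, tends to $0$ as $z\to i\infty$, and is nonzero by \eqref{per}. So it is not a polynomial, and each of its derivatives has isolated zeros in $G_0$. This proves the claim.

Similarly, for fixed $B$ the function $d-\Sigma$ is real analytic in $\zeta\in G_0$. It tends to $+\infty$ at $z_0^-$ and to $-\infty$ at $z_0^+$, so it vanishes on no open set. By Step 1, $\cP$ is homeomorphic to the open set of pairs $(B,\zeta)$ with $\beta>0$, taken modulo rotations. Remove from $\cP$ the countably many nowhere dense sets on which $d=\Sigma$ or some $\ell(X_m)=0$. We are left with a residual set $\mathcal R$.

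For $u\in\mathcal R$ and any $m$, no nontrivial character of $\T^\cN$ annihilates both $\nu$ and $\Omega^m$. So $\R\nu+\R\Omega^m$ is dense. A closed subsemigroup of a compact group is a subgroup, so both sets $\R\nu\pm\R_+\Omega^m$ are dense as well. If $d<\Sigma$, the line $\theta+t\Omega^m$ therefore leaves $\cO$ in both time directions.

Finally, both cases occur in $\cP$. A constant $u$ has one open gap, so $\Sigma=0$ and $\sinh d=1/\rho>0$. For the other case, use (D3) to choose $B$ with exactly three open gaps, one of them $G_0$. Let $\zeta_*\in G_0$ be a boundary point of the set $\{\zeta:d<\Sigma\}$, so that $d=\Sigma$ at $\zeta_*$. The maximizer of \eqref{E12} is unique. Hence the potentials in $\Iso(B)$ with $\min_s\beta=0$ at $\zeta_*$ are the rotations and shifts of one potential, and they cannot fill the three-dimensional torus $\Iso(B)$. Any other $B'\in\Iso(B)$ has $\beta>0$ at $\zeta_*$, and thus also at nearby $\zeta$ with $d<\Sigma$. Then $\Phi(B',\zeta,0)$ is the required point of $\cP$.

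Combining these facts with Theorem \ref{t1}, we arrive at the following criterion.

\begin{theorem}\label{t2}
Let $\alpha>0$ and $u\in\cP$. The level set $\Iso(u)$ is the whole torus $\T^\cN$ if and only if $d>\Sigma$. The sets $\{d>\Sigma\}$ and $\{d<\Sigma\}$ are open and nonempty in $\cP$.

\noindent{\rm(i)} If $d>\Sigma$, every equation \eqref{mix} has a global solution with initial value $u$, and
\begin{equation*}
\sinh(d-\Sigma)\le\frac1{\sqrt{-1-pq}}\le\sinh(d+\Sigma)
\end{equation*}
for all $x$ and $t$. Both bounds are attained on $\Iso(u)$. If the $\gamma_m$ are constant, the solution is almost periodic in time with values in $C^\infty$.

\noindent{\rm(ii)} If $d<\Sigma$, some finite linear combination of the positive flows blows up in finite time from $u$. If $d=\Sigma$, then $pq$ is unbounded on the set of solutions of these combinations starting at $u$.

\noindent{\rm(iii)} There is a residual set $\mathcal R\subset\cP$ with the following property. For $u\in\mathcal R$ and each $m\in\Z$, the solution of $u_t=K_m(u)$ is global if $d>\Sigma$, and otherwise it blows up in finite time in both directions.
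\end{theorem}

Almost periodicity holds because the solution is a continuous function on a compact group, evaluated along a translate of a one-parameter subgroup.

\begin{remark}
Part {\rm(iii)} applies in particular to the WKI type system \eqref{first} and the SP type system \eqref{neg}. Part {\rm(i)} covers mixed WKI-SP equations with arbitrary smooth time-dependent coefficients, of the kind proposed for $\alpha=0$ in Refs.~\cite{fgz,swjh}.
\end{remark}

\section{Conclusions and discussions}

For $\alpha\neq0$ and smooth periodic data with $pq<-1$, the formal Liouville integrability of Refs.~\cite{xu,swjh} has been upgraded to a Liouville-Arnold theorem. The actions \eqref{act} and two Casimirs cut out the isospectral sets, the actions generate the rotations of the angles, and all positive, negative and mixed flows are linear in these angles.

Unlike the NLS case, a level set can be a proper open subset of its torus. The inequality \eqref{crit} says exactly when it is the whole torus, and for generic data it is the threshold between almost periodic motion and blow-up for every flow.

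Several questions are not settled here. We have not described the range of the actions, and we have not computed the Poisson brackets between the angles. The behaviour of a single flow when $d=\Sigma$, or for resonant data with $d<\Sigma$, is also left open. The case $\alpha=0$ needs a different normalization, because the gap containing $\lambda=0$ is then collapsed.

\begin{thebibliography}{99}

\bibitem{tu} G.Z. Tu, The trace identity, a powerful tool for constructing the Hamiltonian structure of integrable systems, J. Math. Phys. 30 (1989) 330-338.

\bibitem{mv} H.P. McKean, K.L. Vaninsky, Action-angle variables for the cubic Schr\"odinger equation, Comm. Pure Appl. Math. 50 (1997) 489-562.

\bibitem{gk} B. Gr\'ebert, T. Kappeler, The Defocusing NLS Equation and Its Normal Form, European Mathematical Society, Z\"urich, 2014. Earlier version with J. P\"oschel: arXiv:0907.3938.

\bibitem{cm} A. Constantin, H.P. McKean, A shallow water equation on the circle, Comm. Pure Appl. Math. 52 (1999) 949-982.

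\bibitem{wki} M. Wadati, K. Konno, Y.H. Ichikawa, New integrable nonlinear evolution equations, J. Phys. Soc. Jpn. 47 (1979) 1698-1700.

\bibitem{sw} T. Sch\"afer, C.E. Wayne, Propagation of ultra-short optical pulses in cubic nonlinear media, Physica D 196 (2004) 90-105.

\bibitem{fgz} G.S. Fran\c ca, J.F. Gomes, A.H. Zimerman, The higher grading structure of the WKI hierarchy and the two-component short pulse equation, J. High Energ. Phys. 08 (2012) 120.

\bibitem{xu} X.X. Xu, A generalized Wadati-Konno-Ichikawa hierarchy and new finite-dimensional integrable systems, Phys. Lett. A 301 (2002) 250-262.

\bibitem{swjh} S.F. Shen, G.F. Wang, Y.Y. Jin, X.R. Hu, Some Wadati-Konno-Ichikawa type integrable systems and their constructions, arXiv:2202.10900.

\bibitem{ish} Y. Ishimori, A relationship between the Ablowitz-Kaup-Newell-Segur and Wadati-Konno-Ichikawa schemes of the inverse scattering method, J. Phys. Soc. Jpn. 51 (1982) 3036-3041.

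\bibitem{ws} M. Wadati, K. Sogo, Gauge transformations in soliton theory, J. Phys. Soc. Jpn. 52 (1983) 394-398.

\bibitem{shi} Y. Shimabukuro, Global solution of the Wadati-Konno-Ichikawa equation with small initial data, arXiv:1612.07579.

\bibitem{ls} H.F. Liu, Y. Shimabukuro, $N$-soliton formula and blowup result of the Wadati-Konno-Ichikawa equation, arXiv:1701.00926.

\bibitem{lty} Z.Q. Li, S.F. Tian, J.J. Yang, Soliton resolution for the Wadati-Konno-Ichikawa equation with weighted Sobolev initial data, arXiv:2109.07042.

\bibitem{zf} Y. Zhang, E. Fan, Soliton resolution, asymptotic stability and Painlev\'e transcendents in the combined Wadati-Konno-Ichikawa and short-pulse equation, arXiv:2505.03144.

\bibitem{lgg} Z. Li, X. Geng, L. Guan, Algebro-geometric constructions of the Wadati-Konno-Ichikawa flows and applications, Math. Methods Appl. Sci. 39 (2016) 734-743.

\bibitem{lyz} T. Luo, Z. Yan, G. Zhang, Long-time asymptotics of the integrable defocusing Wadati-Konno-Ichikawa equation with a finite-genus algebro-geometric background, arXiv:2608.18630.

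\bibitem{kor} E.L. Korotyaev, Hamiltonian and small action variables for periodic dNLS, arXiv:0911.5235.

\bibitem{gg} B. Gr\'ebert, J.C. Guillot, Gaps of one-dimensional periodic AKNS systems, Forum Math. 5 (1993) 459-504.

\bibitem{ft} L.D. Faddeev, L.A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, Berlin, 1987.

\bibitem{cg} S. Clark, F. Gesztesy, Weyl-Titchmarsh $M$-function asymptotics, local uniqueness results, trace formulas, and Borg-type theorems for Dirac operators, Trans. Amer. Math. Soc. 354 (2002) 3475-3534.

\bibitem{sym} A. Sym, Soliton surfaces and their applications, in: Lecture Notes in Physics 239, Springer, Berlin, 1985, 154-231.

\bibitem{fm} H. Flaschka, D.W. McLaughlin, Canonically conjugate variables for the Korteweg-de Vries equation and the Toda lattice with periodic boundary conditions, Prog. Theor. Phys. 55 (1976) 438-456.

\bibitem{vil} C. Villani, Topics in Optimal Transportation, American Mathematical Society, Providence, 2003.

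\bibitem{cr} W. Craig, The trace formula for Schr\"odinger operators on the line, Commun. Math. Phys. 126 (1989) 379-407.

\end{thebibliography}
\end{document}
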